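# Controllability of a 2×2 parabolic system with a coupling term of order one in planar domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two heat equations in cascade, coupled through $p(x)\cdot\nabla+q(x)$ with $p$ Lipschitz and $q$ bounded. One force acts on an open set where the coupling does not vanish identically. On an interval, and on every bounded $\mathcal C^2$ planar domain other than a disc or an annulus, null controllability at any time is equivalent to approximate controllability, and at most two modes are uncontrollable. On discs and annuli we compute the minimal null control time and show that it takes every value in $[0,\infty]$. The main tool is a spectral inequality for sums of eigenfunctions observed through a first order operator.

**Mathematics Subject Classification.** 93B05, 93B07, 35K40.

## 1. Introduction and main results

Let $\Omega\subset\mathbb R^N$ be a bounded connected open set of class $\mathcal C^2$, $\omega\subset\Omega$ a nonempty open set, and $T>0$. Given $p\in W^{1,\infty}(\Omega)^N$ and $q\in L^\infty(\Omega)$, we consider
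$$
\begin{cases}
\partial_ty_1-\Delta y_1=\mathbf 1_\omega v&\text{in }\Omega\times(0,T),\\
\partial_ty_2-\Delta y_2+p\cdot\nabla y_1+qy_1=0&\text{in }\Omega\times(0,T),\\
y=0\ \text{ on }\partial\Omega\times(0,T),\qquad y(0)=y^0.
\end{cases}\tag{1.1}
$$
All functions are real valued. Each $y^0\in L^2(\Omega)^2$ and $v\in L^2(\Omega\times(0,T))$ determine one solution in $L^2(0,T;H^1_0(\Omega)^2)\cap\mathcal C([0,T];L^2(\Omega)^2)$. At time $T$, System (1.1) is called

- *null controllable* if every $y^0$ can be driven to $y(T)=0$;
- *approximately controllable* if the states $y(T)$ reachable from any given $y^0$ are dense in $L^2(\Omega)^2$.

We assume throughout that
$$(\operatorname{Supp}p\cup\operatorname{Supp}q)\cap\omega\neq\varnothing.\tag{1.2}$$

Null controllability is known when $p=0$ and $q$ has a sign and stays away from zero in an open part of $\omega$ [15]. For first order couplings, it is known under a structural assumption on the coupling [16], for constant coefficients [8], and for regular coefficients when $\omega$ reaches a part of $\partial\Omega$ to which $p$ is transversal [4]. Duprez and Lissy [9] give an algebraic sufficient condition in any dimension, which requires about $N^2+3$ derivatives of the coefficients. They also construct uncontrollable systems with a potential in the second equation, and ask for a necessary and sufficient condition.

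Our starting point is the theorem of Duprez [7, Th. 1.1]. It states that (1.2) implies null controllability at any time when $N=1$, $p\in W^{2,\infty}(\omega)$ and $q\in W^{1,\infty}(\omega)$. Rougher coefficients and higher dimensions are left open there. Dupouy [6] observed that this statement needs a correction. A short counterexample is $\Omega=(0,\pi)$, $p=\sin x$, $q=2\cos x$, for which $\int y_2(T)\sin x\,dx=e^{-T}\int y_2^0\sin x\,dx$ whatever the control. In dimension one, [6] characterizes approximate controllability and studies null controllability by the moment method. See [1, 5] for the case $p=0$.

The natural question is therefore whether, under (1.2), uncontrollable modes are the only obstruction to null controllability. We answer it completely for $N\le2$.

Let $A=-\Delta$ with domain $H^2\cap H^1_0(\Omega)$, and let $\|\cdot\|$ be the norm of $L^2(\Omega)$. Set
$$Pu:=\operatorname{div}(pu)-qu=p\cdot\nabla u+bu,\qquad b:=\operatorname{div}p-q,$$
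$$\mathcal Z_\lambda:=\{\phi\in\ker(A-\lambda):P\phi=0\text{ in }\omega\},$$
$$\mathcal N_\lambda:=\{(\psi,\phi)\in D(A)\times\mathcal Z_\lambda:(A-\lambda)\psi=P\phi,\ \psi=0\text{ in }\omega\}.$$
Let $\mathcal Z$ and $\mathcal N$ be the closed spans of these spaces as $\lambda$ varies. The condition $\mathcal N=\{0\}$ is Fattorini's criterion [10]. An *annulus* is the region between two concentric circles.

**Theorem 1.1.** *Assume (1.2). Let $\Omega$ be an interval, or a planar domain which is neither a disc nor an annulus. Then $\dim\mathcal N\le\dim\mathcal Z\le N$. For every $T>0$, a datum $y^0$ can be driven to zero at time $T$ if and only if $y^0\perp\mathcal N$, and the control can be chosen with $\|v\|_{L^2}\le Ce^{C/T}\|y^0\|$.*

*In particular, null controllability and approximate controllability, at any time, are both equivalent to $\mathcal N=\{0\}$.*

Let us compare this with the results above.

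1. It corrects [7, Th. 1.1] and extends it to dimension two. The planar case is the new contribution, since the case $N=1$ overlaps with [6].
2. Unlike [4, 7, 9], it requires no additional regularity of $p$ and $q$ anywhere.
3. There is no sign, structural or algebraic condition on the coupling, and no geometric condition on $\omega$.

The two excluded shapes behave differently. For $\phi\in\mathcal Z_\lambda$, define
$$d_\lambda(\phi):=\inf_{\psi\in D(A)}\big(\|(A-\lambda)\psi-P\phi\|+\|\psi\|_{L^2(\omega)}\big).$$
This is a quantitative Fattorini–Hautus test in the spirit of [2].

**Theorem 1.2.** *Assume (1.2), and let $\Omega$ be a disc or an annulus, with polar coordinates $(r,\vartheta)$ about its centre. If $\dim\mathcal Z\le2$, the conclusions of Theorem 1.1 hold.*

*Otherwise, there are an integer $l\ge0$ and an angle $\vartheta_0$ such that $\mathcal Z$ consists of all functions $f(r)\cos l(\vartheta-\vartheta_0)$ in $L^2(\Omega)$. Let $\phi_j$ be the normalized eigenfunctions of this form, $\lambda_1<\lambda_2<\cdots$ their eigenvalues, and $d_j:=d_{\lambda_j}(\phi_j)$. Then System (1.1) is approximately controllable if and only if $d_j>0$ for all $j$. In that case, set*
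$$T_0:=\limsup_{j\to\infty}\frac{-\log d_j}{\lambda_j}\in[0,\infty].$$

1. *If $T>T_0$, System (1.1) is null controllable at time $T$.*
2. *If $T<T_0$, it is not.*

**Theorem 1.3.** *Let $\Omega$ be a ball or a spherical shell in $\mathbb R^N$, $N\ge2$, and let $T_*\in[0,\infty]$. There exist $\omega$, a smooth $p$ and a continuous $q$ satisfying (1.2) for which System (1.1) is approximately controllable, is null controllable for $T>T_*$, and is not null controllable for $T<T_*$.*

Discs and annuli are thus exactly the $\mathcal C^2$ planar domains on which Theorem 1.1 fails. The minimal times of [1, 7] occur for disjoint control and coupling regions. Here they occur under (1.2).

**Remark 1.4.** The bound $\dim\mathcal N\le2$ is attained on every planar domain. Let $\phi_1>0$ and $\phi_2$ be independent eigenfunctions and $0\ne\chi\in\mathcal C_c^\infty(\omega)$. Take $p=\chi\nabla^\perp(\phi_2/\phi_1)$ and $q=\operatorname{div}(p\phi_1)/\phi_1$. Then $P\phi_1=P\phi_2=0$ in $\Omega$.

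Section 2 contains preliminary results, and Section 3 proves the spectral inequality. The three theorems are proved in Sections 4, 5 and 6. Section 7 discusses what remains open.

## 2. Preliminary results

### 2.1. Duality and classical estimates

After reversing time, the dual system reads
$$\partial_t\theta+A\theta=Pu,\qquad\partial_tu+Au=0.\tag{2.1}$$
Its solutions satisfy
$$\langle y(T),(\theta,u)(0)\rangle-\langle y^0,(\theta,u)(T)\rangle=\int_0^T\!\!\int_\omega v(t)\,\theta(T-t)\,dx\,dt.\tag{2.2}$$
Write $\eta_T:=\|\theta\|_{L^2(\omega\times(0,T))}$. Null controllability is equivalent to the inequality $\|(\theta,u)(T)\|\le C\eta_T$. Approximate controllability is equivalent to the implication $\eta_T=0\Rightarrow(\theta,u)=0$.

No eigenfunction vanishes on $\omega$, so $\|\psi\|_{H^2}\le C_\lambda(\|(A-\lambda)\psi\|+\|\psi\|_{L^2(\omega)})$ on $D(A)$. Hence $(\psi,\phi)\mapsto\phi$ maps $\mathcal N_\lambda$ bijectively onto the kernel of the seminorm $d_\lambda$.

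For $k\ge1$, let $E_k$ be the span of the eigenfunctions of $A$ with eigenvalue at most $k^2$. We use the following known facts.

- **(F1)** For each ball $B\subset\Omega$, one has $\|u\|\le e^{Ck}\|u\|_{L^2(B)}$ on $E_k$ ([17], [3, Th. 3]).
- **(F2)** For $T\le1$, one has $\|e^{-TA}f\|\le e^{C/T}\|e^{-tA}f\|_{L^2(\omega\times(0,T))}$ ([13], [3]).
- **(F3)** Let $|\partial^\alpha f|\le M|\alpha|!(\rho R)^{-|\alpha|}$ in $B_{2R}$ for all $\alpha$, and let $E\subset B_R$ have positive measure. Then $\sup_{B_R}|f|\le C(|E|^{-1}\int_E|f|)^\gamma M^{1-\gamma}$, where $C$ and $\gamma\in(0,1)$ depend only on $\rho$ and $|E|/|B_R|$ ([20], [3, Th. 4]).
- **(F4)** Let $g$ be holomorphic in $|\zeta|<12r$, with $|g|\le M$ and $g(0)=1$. Then $|g|\ge M^{-C}$ on some circle $|\zeta|=r'\in[r,2r]$, with $C$ absolute ([18, Lecture 11]).
- **(F5)** Let $\lambda_j>0$, $\inf(\lambda_{j+1}-\lambda_j)>0$ and $\sum1/\lambda_j<\infty$. Then $(e^{-\lambda_jt})$ has a biorthogonal family in $L^2(0,\tau)$ with norms at most $C_{\tau,\varepsilon}e^{\varepsilon\lambda_j}$, for all $\tau,\varepsilon>0$ ([11]).

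### 2.2. Negligible sequences

The following language is modelled on the generalized functions of Colombeau and the asymptotic numbers of Robinson.

Fix a sequence $k_n\ge1$ and a free ultrafilter on $\mathbb N$. Limits are taken along the ultrafilter, and inequalities between sequences need only hold on a set belonging to it. This replaces the extraction of subsequences. We often omit the index $n$.

A sequence of numbers is *moderate* if $|a_n|\le e^{Ck_n}$ for some $C$. It is *negligible* if $|a_n|\le e^{-Ck_n}$ for every $C$. We write "negl." for negligible terms. A sequence which is not negligible has a moderate inverse, so the real moderate sequences modulo the negligible ones form a field $\mathbb F$.

A *moderate function* is a sequence of real functions $f_n$ on $\Omega$ with the following property: each compact subset of $\Omega$ has a fixed complex neighbourhood to which the $f_n$ extend holomorphically, with moderate supremum. It is *negligible* if its supremum on each compact subset of $\Omega$ is negligible.

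**Lemma 2.1.** *Let $f$ be a moderate function and let $S\subset\Omega$ be compact.*

1. *If $f$ is negligible on sets $S_n\subset S$ with $|S_n|\ge c>0$, then $f$ is negligible. So are its derivatives, and its holomorphic extension near each compact set.*
2. *Let $a_n$ be measurable. If $f$ is not negligible and $a_nf_n$ is negligible on $S$, then $a_n$ is negligible outside subsets of $S$ whose measure tends to zero.*
3. *A sequence $u_n\in E_{k_n}$ with moderate norms is a moderate function. It is negligible if and only if $\|u_n\|$ is.*
4. *The moderate functions modulo the negligible ones form an integral domain. The elements of its fraction field with zero gradient are those of $\mathbb F$.*

*Proof.* Item 1 follows from (F3) along a chain of balls, and then from the two-constants theorem in each complex variable.

For item 2, let $|af|\le\varepsilon^2$ with $\varepsilon>0$ negligible. Then $|a|\le\varepsilon$ outside $\{|f|\le\varepsilon\}$, and the measure of this set tends to zero by item 1.

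For item 3, the function $\cosh(t\sqrt A)u$ is harmonic in $(x,t)\in\Omega\times(-1,1)$, with norm at most $2e^k\|u\|$. Interior estimates for harmonic functions and (F1) give the claim.

Items 1 and 2 show that the ring is an integral domain. Suppose that $g\nabla f-f\nabla g$ is negligible and $g$ is not. Choose $x_n$ in a fixed compact set with $g(x_n)$ not negligible, and put $c=f(x_n)/g(x_n)$. Consider the complex lines $x_n+\zeta\xi$, where $\xi$ is a real unit vector. On each of them, (F4) gives a circle of radius in a fixed interval $[r,2r]$ on which $1/g$ is moderate, uniformly in $\xi$.

On this circle $(f/g)'$ is negligible, so $f-c'g$ is negligible for some constant $c'$. The maximum principle extends this to the disc. Evaluation at the centre shows that $c'-c$ is negligible. Thus $f-cg$ is negligible on $B(x_n,r)$, and item 1 concludes. ∎

### 2.3. Separated functions

Here $N=2$. Vector fields act on functions as derivations, and $^\perp$ denotes rotation by $\pi/2$. A *Killing field* is a field $K=\alpha+\alpha_0x^\perp$ with constant $\alpha,\alpha_0$. A nonzero real Killing field is a constant multiple of $\partial_\sigma$ in suitable Cartesian or polar coordinates $(\sigma,s)$. The relations
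$$K^2u=\mu u,\qquad u\,K^\perp Ku=(K^\perp u)(Ku)\tag{2.3}$$
then imply that $u=g(\sigma)f(s)$, with $g''/g$ constant, near any point where $u$ and $K$ do not vanish.

The next lemma is an algebraic relative of Friedlander's classification of undistorted waves [12].

**Lemma 2.2.** *Let $\mathcal F$ be the fraction field of Lemma 2.1, or the field of quotients of real analytic functions on a connected open subset of $\mathbb R^2$. Let $\mathcal V\subset\mathcal F$ be a vector space of dimension at least $3$ over the constants. Assume that $\Delta\mathcal V\subset\mathcal V$ and*
$$\det(u_i,\partial_1u_i,\partial_2u_i)_{i=1,2,3}=0\quad\text{for all }u_1,u_2,u_3\in\mathcal V.\tag{2.4}$$
*Then there are a nonzero Killing field $K$, whose coefficients are constants of $\mathcal F$, and a constant $\mu$, such that (2.3) holds and $uKz=zKu$ for all $u,z\in\mathcal V$.*

*Proof.* **Step 1: an eikonal equation.** Take independent elements $u,wu,f_0u$ of $\mathcal V$, and let $\mathcal F_0:=\{f:\nabla f\wedge\nabla w=0\}$. This subfield contains $\mathcal V/u$, by (2.4). For $f\in\mathcal F_0$ write $\nabla f=f'\nabla w$. Taking the curl gives $f'\in\mathcal F_0$. We have
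$$\frac{\Delta(fu)}u=f''|\nabla w|^2+f'\beta_0+f\frac{\Delta u}u,\qquad\beta_0:=\Delta w+2\nabla w\cdot\frac{\nabla u}u.$$
The choices $f=1$ and $f=w$ show that $\Delta u/u$ and $\beta_0$ lie in $\mathcal F_0$. Independence gives $f_0''\ne0$, so the choice $f=f_0$ yields $|\nabla w|^2\in\mathcal F_0$. This element is nonzero because the functions are real.

**Step 2: a moving frame.** Adjoin a square root $|\nabla w|$ to $\mathcal F$. The derivations extend uniquely. Put $Y=\nabla w/|\nabla w|$, $X=Y^\perp$ and $\kappa=\operatorname{div}Y$. The unit field $Y$ is curl free, so $\nabla Y=\kappa X\otimes X$. Therefore
$$YX=XY-\kappa X,\qquad Y\kappa=-\kappa^2,\qquad\Delta=Y^2+\kappa Y+X^2.$$
In particular $Y$ preserves the field $\ker X$.

Let $c=Xu/u$ and $\beta=\kappa+2Yu/u$. From $X\beta_0=0$ we get $X\beta=0$. Moreover,
$$\frac{\Delta u}u=\frac{Y\beta}2+\frac{\beta^2}4+V,\qquad V:=Xc+c^2+\frac{\kappa^2}4.$$
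Hence $XV=0$. With $\kappa_j=X^j\kappa$, the commutation rule gives
$$Yc=-\kappa c-\tfrac12\kappa_1,\qquad Y\kappa_1=-3\kappa\kappa_1,\qquad Y\kappa_2=-3\kappa_1^2-4\kappa\kappa_2.$$
It follows that
$$(Y+2\kappa)V=-2\kappa_1c-\tfrac12\kappa_2,\qquad(Y+4\kappa)(Y+2\kappa)V=\tfrac52\kappa_1^2.\tag{2.5}$$
Applying $Y+6\kappa$ to the last identity, we obtain
$$Y^3V+12\kappa\,Y^2V+36\kappa^2\,YV+24\kappa^3V=0.$$
If $V\ne0$, then $\kappa$ is algebraic over $\ker X$, and differentiating its minimal equation gives $\kappa_1=0$. If $V=0$, then $\kappa_1=0$ by (2.5). In both cases
$$X\kappa=0,\qquad(Y+\kappa)c=0,\qquad(Y+2\kappa)V=0.$$

**Step 3: the Killing field.** If $\kappa=0$, then $X$ and $V$ are constant and $Yc=0$. We take for $K$ the field $X$ divided by one of its nonzero components.

If $\kappa\neq0$, then $x_*:=x-Y/\kappa$ is constant, and we take $K=X/\kappa=(x-x_*)^\perp$. Then $Y(Ku/u)=Y(c/\kappa)=0$, and $K^2u/u=V/\kappa^2-1/4$ is constant.

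In both cases $K$ does not depend on the sign of the square root, so it is defined over $\mathcal F$. Since $K$ annihilates $\mathcal V/u$, the relations pass from $u$ to all of $\mathcal V$. ∎

We denote by $\nu$ the outer unit normal to $\partial\Omega$.

**Lemma 2.3.** *Let $K\neq0$ be a real Killing field. Either $\Omega$ is a disc or an annulus centred at a zero of $K$, or there is $x_1\in\partial\Omega$ at which $K\cdot\nu\ne0$ and $K^\perp\cdot\nu\ne0$.*

*Proof.* Write $K=\nabla^\perp F$, with $F$ linear or a multiple of $|x-x_*|^2$. Up to sign, $K\cdot\nu$ is the tangential derivative of $F$. It therefore vanishes somewhere on each boundary curve. If it vanishes identically, these curves are concentric circles.

Otherwise, take a maximal open arc on which $K\cdot\nu\ne0$. If $K^\perp\cdot\nu$ vanished on this arc, the arc would be a straight segment and $K$ would vanish at both of its ends. But $K$ has at most one zero. ∎

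**Proposition 2.4.** *Let $N\le2$. Either $\dim\mathcal Z\le N$, or $\Omega$ is a disc or an annulus and $\mathcal Z$ has the form given in Theorem 1.2.*

*Proof.* Eigenfunctions are analytic. If $p=0$ in $\omega$, then (1.2) gives $\mathcal Z=\{0\}$. Otherwise $p\ne0$ on a ball in $\omega$. The determinant $\det(\phi_i,\nabla\phi_i)$ of any $N+1$ elements of $\mathcal V:=\sum_\lambda\mathcal Z_\lambda$ vanishes on this ball, hence in $\Omega$. This settles $N=1$.

If $N=2$ and $\dim\mathcal V\ge3$, Lemma 2.2 gives a field $K$. Suppose that the point $x_1$ of Lemma 2.3 exists. On a small coordinate rectangle near $x_1$, an eigenfunction $\phi\in\mathcal V$ has the form $g(\sigma)f(s)$. Both factors solve linear differential equations with analytic coefficients, so they extend analytically to a neighbourhood of $x_1$. The identity $\phi=gf$ then holds in $\Omega$ near $x_1$. The zeros of $gf$ lie on finitely many coordinate lines, and these cannot contain an arc transversal to both families. This contradicts the Dirichlet condition.

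So $\Omega$ is a disc or an annulus, and we may take $K=\partial_\vartheta$. Lemma 2.2 shows that $\mu=-l^2$ and that all elements of $\mathcal V$ have the form $f(r)g$, with the same $g=\cos l(\vartheta-\vartheta_0)$. In $\omega$, the field $p$ annihilates their ratios, so it is tangent to the circles. Thus $P(fg)=fPg$ in $\omega$. It follows that $Pg=0$ there, and every eigenfunction of the form $fg$ belongs to $\mathcal Z$. ∎

## 3. A spectral inequality

For $u\in E_k$, set
$$\mathcal O_k(u):=\sup_{j\ge0}\,(2k)^{-2j}\|PA^ju\|_{H^{-2}(\omega)}.$$

**Proposition 3.1.** *Let $N\le2$ and assume (1.2). There is $C$ such that*
$$\|u\|\le e^{Ck}\,\mathcal O_k(u)\qquad\text{for all }k\ge1\text{ and }u\in E_k\cap\mathcal Z^\perp.$$

Discs and annuli are allowed here. We argue by contradiction, and assume that there are unit vectors $u_n\in E_{k_n}\cap\mathcal Z^\perp$ with $\mathcal O_{k_n}(u_n)\le e^{-n^2k_n}$. We first make them quasimodes. We then show that they are separated in the sense of (2.3), and that this forces $\Omega$ to be rotation invariant.

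### 3.1. Reduction to quasimodes

Let $\varphi\ge0$ be a nonzero even Schwartz function whose Fourier transform is supported in $[-1,1]$. For $\zeta\ge0$, put
$$G_\zeta(\xi)=\varphi(n(\xi-\zeta))+\varphi(n(\xi+\zeta)),\qquad u^\zeta=G_\zeta(\sqrt A)u_n.$$
The function $G_\zeta$ is even and entire, with $|G_\zeta^{(j)}(0)|\le Cn^j$. Its Taylor series gives $\mathcal O_k(u^\zeta)\le Ce^{2nk}\mathcal O_k(u_n)$. The spectral theorem gives
$$\int_0^{k+1}\|u^\zeta\|^2d\zeta\ge\frac cn,\qquad\int_0^{k+1}\|(\sqrt A-\zeta)^2u^\zeta\|^2d\zeta\le\frac C{n^5}.$$
Subtract a small multiple of $n^4$ times the second integral from the first. We find $\zeta\le 2k$ such that $\|u^\zeta\|^2\ge c'/(nk)$ and $\|(\sqrt A-\zeta)^2u^\zeta\|\le C'n^{-2}\|u^\zeta\|$.

Replace $u_n$ by $u^\zeta/\|u^\zeta\|$ and set $\lambda=\zeta^2$. Then $\mathcal O_k(u)$ is still negligible, and $\|(A-\lambda)u\|\le C(1+\sqrt\lambda)/n$. If $\lambda$ were bounded, $u$ would converge in $H^1$ to a unit eigenfunction in $\mathcal Z\cap\mathcal Z^\perp$, which is absurd. Hence
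$$\|u\|=1,\qquad\lambda\to\infty,\qquad\lambda\le4k^2,\qquad\|(A-\lambda)u\|=o(\sqrt\lambda).\tag{3.1}$$

Let $\mathcal V$ be the span over $\mathbb F$ of the $A^ju$, $j\geq0$, modulo negligible functions. We represent its elements by finite linear combinations of the $A^ju$. Choose a negligible $\varepsilon_n>0$ with $\mathcal O_k(u)\le\varepsilon_n^4$. Let $\chi_n$ be a mollifier of radius $\varepsilon_n$, and put $b_n=b*\chi_n$. The $b_n$ are uniformly bounded and tend to $b$ in $L^1_{\rm loc}$.

For $z\in\mathcal V$, the function $(Pz)*\chi_n$ is locally negligible in $\omega$, because $\|\chi_n\|_{H^2}\le C\varepsilon_n^{-3}$. It differs from $p\cdot\nabla z+b_nz$ by at most $C\varepsilon_n$ times a local $\mathcal C^2$ norm of $z$. Thus
$$p\cdot\nabla z+b_nz\ \text{ is negligible on compact subsets of }\omega,\qquad z\in\mathcal V.\tag{3.2}$$

Two cases are now immediate.

- If $p=0$ in $\omega$, then $|b_n|\ge c$ on subsets of measure at least $c$ of a fixed compact set. By (3.2) and Lemma 2.1, $\|u\|$ is negligible, a contradiction.
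- If $N=1$ and $p\ne0$ on a compact interval $I\subset\omega$, take $\Omega=(0,\pi)$ and let $j$ be an integer nearest to $\sqrt\lambda$. By (3.1), $u=\pm\sqrt{2/\pi}\sin jx+R$, with $\|R'\|=o(\sqrt\lambda)$. Hence $\|u'\|_{L^2(I)}\to\infty$, which contradicts (3.2).

From now on $N=2$ and $p\not\equiv0$ in $\omega$. We shall use the tensor
$$S_\lambda(w):=2\nabla w\otimes\nabla w+(\lambda w^2-|\nabla w|^2)\mathrm{Id},\qquad\operatorname{div}S_\lambda(w)=2(\Delta w+\lambda w)\nabla w.$$

### 3.2. Analysis in the control domain

Fix $x_0\in\omega$ with $p(x_0)\ne0$. The first lemma turns approximate solutions of high frequency into exact local solutions.

**Lemma 3.2.** *Let $0\ne w\in\mathcal V$, and assume that $\Delta w+\Lambda w$ is negligible for a moderate sequence $\Lambda\to+\infty$. Then there is a connected neighbourhood of $x_0$ on which, for every $\lambda_0\in\mathbb R$, the system*
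$$\Delta z+\lambda_0z=0,\qquad Pz=0$$
*has a solution with $z(x_0)\ne0$.*

*Proof.* Put $X=p/|p|$, $Y=X^\perp$, $c=-b/|p|$ and $c_n=-b_n/|p|$. By (3.2),
$$Xw=c_nw+\text{negl.}\tag{3.3}$$
Choose coordinates and $a>0$ such that $x_0=0$, $[-9a,9a]^2\subset\omega$, and $|X-e_1|\le1/100$ on this square. Let $Q=(-a,a)^2$ and $Q'=(-a/2,a/2)^2$.

**Step 1: a uniform bound.** Let $\mathcal E=|\nabla w|^2+\Lambda w^2$ and
$$J=S_\Lambda(w)e_2=\big(2\partial_1w\,\partial_2w,\ \mathcal E-2(\partial_1w)^2\big).$$
By (3.3), $|\partial_1w|\le\sqrt{\mathcal E}/50+\text{negl.}$ Hence $|J-\mathcal Ee_2|\le\mathcal E/10+\text{negl.}$ Also, $\operatorname{div}J$ is negligible.

Let $\Gamma$ be the part with $|x_1|\le a$ of an integral curve of $X$ meeting $Q$. Apply the divergence theorem between $\Gamma$ and the line $x_2=-2a$, in a region which widens downwards with lateral slopes $\pm1$. Apply it again between this line and a line $x_2=t$, $|t|<a/4$, in a region which widens upwards in the same way. The lateral fluxes have the favourable sign, so
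$$\int_\Gamma\mathcal E\le C\int_{-8a}^{8a}\mathcal E(x_1,t)\,dx_1+\text{negl.}$$
Average in $t$ and use Caccioppoli's inequality. The right side is then bounded by $C\Lambda\int_Rw^2+\text{negl.}$, where $R=(-9a,9a)\times(-a/3,a/3)$.

The integral curves of $X$ through $R$ cross $Q'$. By (3.3) and Gronwall's lemma, the values of $|w|$ along each curve are comparable, up to negligible terms. The flow of $X$ is bi-Lipschitz, and we obtain
$$\sup_Q|w|\le C\|w\|_{L^2(Q')}+\text{negl.}$$
The norm on the right is not negligible, by Lemma 2.1. We normalize it to $1$.

**Step 2: the limit amplitude.** Now $w^2\rightharpoonup m$ weakly-$*$ in $L^\infty(Q)$, with $m\not\equiv0$. The identity $\frac12\Delta w^2=|\nabla w|^2-\Lambda w^2+\text{negl.}$ gives $\Lambda^{-1}|\nabla w|^2\rightharpoonup m$ as measures. Since $Xw$ is bounded, $\Lambda^{-1}S_\Lambda(w)\rightharpoonup2mY\otimes Y$. This limit is divergence free.

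Test it with $\psi Y$ and $\psi X$, where $\psi\in\mathcal C_c^\infty(Q)$. Also pass to the limit in $X(w^2)=2c_nw^2+\text{negl.}$ This gives
$$\operatorname{div}(mY)=0,\qquad m\,(Y\cdot\nabla)Y=0,\qquad\operatorname{div}(mX)=(2c+\operatorname{div}X)m.$$
The first and third equations imply $|\nabla m|\le Cm$. So $m$ is Lipschitz and positive, and $h:=\sqrt m$ satisfies $Xh=ch$. The second equation shows that almost every integral curve of $Y$ is straight. By continuity, all of them are.

Let $\gamma(\sigma)$ be the integral curve of $X$ through $0$. The formula $x=\gamma(\sigma)+sY(\gamma(\sigma))$ defines bi-Lipschitz coordinates on a small rectangle. In these coordinates,
$$Y=\partial_s,\qquad X=\rho^{-1}\partial_\sigma,\qquad dx=\rho\,d\sigma\,ds,\qquad\rho=1+s\kappa(\sigma),$$
with $\kappa\in L^\infty$. The equation $\operatorname{div}(mY)=0$ says that $m\rho$ does not depend on $s$. Hence $\kappa$ is Lipschitz, and $h=g(\sigma)\rho^{-1/2}$ with $g$ Lipschitz.

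**Step 3: the next order.** Put $f=w/h$, and let $F(s)$ be its mean in $\sigma$. Both are smooth in $s$, with moderate derivatives. We have
$$\partial_\sigma f=\frac{\rho\,Pw}{h|p|}=\frac\rho h(c_n-c)w+\text{negl.}\tag{3.4}$$
Thus $f-F\to0$ in $L^2$, and $fF\rightharpoonup1$ weakly-$*$ in $L^\infty$. In the weak sense,
$$\frac{\Delta(hf)}h=\partial_s^2f+\frac{\kappa^2}{4\rho^2}f+\frac1{h\rho}\partial_\sigma\big(X(hf)\big).\tag{3.5}$$
Multiply $h^{-1}(\Delta w+\Lambda w)$ by $F\partial_\sigma\psi$, where $\psi(\sigma,s)$ is a test function, and integrate in $d\sigma\,ds$. The terms $\partial_s^2f+\Lambda f$ contribute
$$-\iint\partial_\sigma f\,(\partial_s^2+\Lambda)(F\psi)\,d\sigma\,ds.$$
By (3.4), this is the pairing of $Pw$ with a function of fixed compact support and moderate Lipschitz norm. It is negligible by interpolation, since $Pw$ is negligible in $H^{-2}(\omega)$ and moderate in $L^2$.

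In the other terms we pass to the limit, using $FXw\rightharpoonup ch=Xh$. We obtain $\partial_\sigma V=0$, where
$$V:=\frac{\kappa^2}{4\rho^2}+\frac1{h\rho}\partial_\sigma(Xh).$$
So $V$ depends only on $s$. Pairing it with a test function of $\sigma$ shows that it is smooth.

Let $G''+(V+\lambda_0)G=0$ with $G(0)=1$. By (3.5), $z=hG(s)$ is a weak solution of $\Delta z+\lambda_0z=0$, and hence is analytic. Finally, $Xh=ch$ gives $Pz=0$. ∎

**Lemma 3.3.** *There are a fixed real Killing field $K\ne0$, parallel to $p$ near $x_0$, and a bounded sequence $\mu$, such that $u$ satisfies (2.3) modulo negligible functions.*

*Proof.* Let $B\Subset\omega$ be a disc around $x_0$ on which $|p|$ is bounded below.

**Case 1: $\dim\mathcal V\ge3$.** By (3.2), the determinants (2.4) are negligible on $B$, hence on $\Omega$. Lemma 2.2 gives Killing fields $K_n$, which we normalize to have coefficient vectors of length one. Let $K$ be their limit.

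Take $z\in\mathcal V$ independent of $u$. By Lemma 2.1(4), $G=u\nabla z-z\nabla u$ is not negligible. Both $K_n\cdot G$ and $p\cdot G$ are negligible on $B$. By Lemma 2.1(2), $K_n\wedge p$ is negligible outside subsets of $B$ whose measure tends to zero. In the limit, $K\wedge p=0$ on $B$.

The polynomial $K_n\wedge K$ is then negligible outside the same subsets, so its coefficients are negligible. On Killing fields, the linear map $K'\mapsto K'\wedge K$ has kernel $\mathbb RK$. Thus $K_n=t_nK+\text{negl.}$ with $t_n\to1$, and (2.3) holds for $K$ and a moderate $\mu$.

On a smaller disc where $K$ does not vanish, (3.2) gives $|Ku|\le C|u|+\text{negl.}$ Restrict $u$ to the orbit of $K$ through a point where $u$ is not negligible, and divide by its value at that point. On a short fixed interval, the resulting function satisfies $1/2\le g\le2$, $|g'|\le C$ and $g''=\mu g+\text{negl.}$ Integration shows that $\mu$ is bounded.

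**Case 2: $\dim\mathcal V\le2$.** There are moderate numbers $\alpha,\beta$, real or complex conjugate, such that $\|(A-\alpha)(A-\beta)u\|$ is negligible. Replacing them by their real parts does not increase this norm. So either $w=(A-\beta)u$ or $w=u$ is a nonzero element of $\mathcal V$ for which $\|(A-\Lambda)w\|$ is negligible, with $\Lambda$ real. Since $w\perp\mathcal Z$, the argument preceding (3.1), applied to $w/\|w\|$, gives $\Lambda\to+\infty$.

Lemma 3.2 provides exact solutions $z_1,z_2,z_3$ for $\lambda_0=1,2,3$. Lemma 2.2 applies to their span and gives a real field $K$ and a real number $\mu$. Both $K$ and $p$ annihilate the nonconstant function $z_2/z_1$, so they are parallel near $x_0$.

Take a small disc on which $K$ and $z_1$ do not vanish. There $b=-p\cdot\nabla z_1/z_1$ is Lipschitz, so $b_n-b$ is locally negligible. By (3.2), $Ku=\gamma u+\text{negl.}$, where $\gamma=Kz_1/z_1$ is analytic and satisfies
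$$K\gamma+\gamma^2=\mu,\qquad K^\perp\gamma=0.$$
Lemma 2.1(1), applied on this disc, allows us to differentiate. We obtain (2.3) on the disc, and then on $\Omega$. ∎

### 3.3. Analysis up to the boundary

Let $K$ and $\mu$ be given by Lemma 3.3. So far, $(K^2-\mu)u$ is known to be negligible only on compact subsets of $\Omega$.

**Lemma 3.4.** *One has $\|Ku\|^2=o(\lambda)$.*

*Proof.* Consider the $\ell^2$-valued function
$$W=\big((2k)^{-2j}(K^2-\mu)A^ju\big)_{j\ge0}.$$
Since $K$ commutes with $\Delta$, we have $-\Delta W=4k^2\mathsf SW$, where $\mathsf S$ is the left shift. Elliptic regularity gives $\|W\|\le C\|Au\|\le C\lambda$.

The functions $W$ and $\nabla W$ are negligible on compact sets. Indeed, for fixed $L$, the components with $j>Lk$ contribute at most $e^{Ck}4^{-Lk}$. By Cauchy's estimates, those with $j\le Lk$ contribute at most $e^{C_Lk}$ times the negligible supremum of $(K^2-\mu)u$ on a complex neighbourhood.

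Let $\delta$ be the distance to $\partial\Omega$. Fix $r>0$ such that $\Omega$ has interior and exterior tangent discs of radius $3r$ at every boundary point. For $y\in\Omega$ with $\delta(y)>r$, put $D=B(y,r)$ and $\delta_D(x)=r-|x-y|$. Fix a large $L$. On $D$, write $W=W^\flat+W^\sharp$, where $W^\flat$ contains the angular frequencies about $y$ of modulus at most $Lk$.

The part $W^\flat$ is negligible on $B(y,r/2)$, together with its radial derivative. Its radial differential equation allows a growth of at most $e^{C_Lk}$ between $r/2$ and $r$. So $\|W^\flat\|_{L^2(D)}$ is negligible, uniformly in $y$. For the other part, integration by parts gives
$$\frac{L^2k^2}{r^2}\int_D\delta_D^2|W^\sharp|^2\le\int_D|\nabla(\delta_DW^\sharp)|^2\le4k^2\int_D\delta_D^2|W^\sharp|^2+\int_D|W^\sharp|^2.$$
Consequently, with $C$ independent of $L$,
$$(Lk)^2\int_D\delta_D^2|W|^2\le C\int_D|W|^2+\text{negl.}\tag{3.6}$$

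We integrate this in $y$, using the bounds
$$\int_{\delta(y)>r}\mathbf 1_{|x-y|<r}\,dy\le C\delta(x)^{3/2},\qquad\int_{\delta(y)>r}(r-|x-y|)_+^2\,dy\ge c\,\delta(x)^{7/2}.$$
To check them when $d=\delta(x)\le r$, place the nearest boundary point at $0$ and $x$ at $de_2$. The points $y$ in the first integral lie in the lune $B(x,r)\setminus B(-3re_2,4r)$. The second integral includes the lens $B(x,r-d/2)\cap B(3re_2,2r)$. Both sets have area of order $d^{3/2}$. The case $\delta(x)\ge r$ follows by compactness.

With $t=Lk\delta$, the result is $\int t^{7/2}|W|^2\le C\int t^{3/2}|W|^2+\text{negl.}$ Since $t^2+Ct^{3/2}\le t^{7/2}+C'$, we get
$$\|\delta W\|\le\frac C{Lk}\|W\|+\text{negl.}\le\frac{C\sqrt\lambda}L.$$
Hardy's inequality gives $\|u/\delta\|\le C\sqrt\lambda$. Therefore
$$\|Ku\|^2=-\langle K^2u,u\rangle\le|\mu|+\|\delta W\|\,\|u/\delta\|\le C+C\lambda/L.$$
Since $L$ is arbitrary, the lemma follows. ∎

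The next proof uses an elementary form of the limit measures of [14].

**Lemma 3.5.** *The domain $\Omega$ is a disc or an annulus centred at a zero of $K$.*

*Proof.* Suppose not, and let $x_1$ be given by Lemma 2.3. Let $x_*$ be the zero of $K$. If there is none, ignore all references to it. Put $Y=K^\perp/|K|$.

The measures $\lambda^{-1}\nabla u\otimes\nabla u\,dx$ converge to a nonnegative matrix measure $M$ on $\overline\Omega$. By (3.1), its trace $m$ has mass one and is also the limit of $u^2dx$. Lemma 3.4 gives $M=m\,Y\otimes Y$ away from $x_*$.

For a $\mathcal C^1$ field $H$ on $\overline\Omega$, the divergence theorem and (3.1) give Rellich's identity
$$\int_\Omega S_\lambda(u):\nabla H=\int_{\partial\Omega}|\partial_\nu u|^2H\cdot\nu+o(\lambda).$$
Taking $H$ transversal to the boundary shows that the measures $\lambda^{-1}|\partial_\nu u|^2$ are bounded. If $m_\partial$ is their limit, then
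$$2\int\nabla H:dM=\int H\cdot\nu\,dm_\partial.\tag{3.7}$$

Let $O$ be the complement in $\mathbb R^2$ of $\{x_*\}\cup\{x\in\partial\Omega:K\cdot\nu=0\}$, and let $\psi\in\mathcal C_c^\infty(O)$. The choice $H=\psi K$ shows that $m_\partial=0$ in $O$. The choice $H=\psi Y$ then gives $\int Y\psi\,dm=0$. So, in $O$, the measure $m$ is locally invariant under the flow of $Y$. We now show that $m=0$, which is the desired contradiction.

*In the interior.* Near $x_1$ the lines of $Y$ leave $\overline\Omega$, so $m$ vanishes there. Let $R\Subset\Omega\setminus\{x_*\}$ be a rectangle in the coordinates $(\sigma,s)$ associated with $K$, and suppose that $m=0$ on an open part of $R$. By invariance, $m=0$ on a strip $R\cap\{\sigma_1<\sigma<\sigma_2\}$. The equation $K^2u=\mu u+\text{negl.}$, with $\mu$ bounded, bounds $\|u\|_{L^2(R)}$ by a constant times the norm on any substrip, up to a negligible term. Hence $m=0$ in $R$. By connectedness, $m=0$ in $\Omega\setminus\{x_*\}$.

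*On the boundary.* Take $H=\psi\varrho\nabla\varrho$ in (3.7), where $\varrho$ is a $\mathcal C^2$ defining function of $\Omega$ and $\psi$ vanishes near $x_*$. This gives $\int\psi(Y\cdot\nabla\varrho)^2dm=0$. So $Y\cdot\nu=0$ on $\operatorname{Supp}m\setminus\{x_*\}$, and this set lies in $O$. By invariance, it contains a half-line starting from each of its points. Being bounded, it is empty.

*At $x_*$.* If $x_*\in\overline\Omega$, choose $H$ tangent to $\partial\Omega$ with $\nabla H(x_*)=\mathrm{Id}$. A cutoff of the radial field will do, taken in a flattening chart if $x_*\in\partial\Omega$. Then (3.7) gives $m(\{x_*\})=0$. ∎

### 3.4. End of the proof of Proposition 3.1

It remains to treat a disc or an annulus centred at $0$. Lemmas 3.3 and 3.5 apply at every point of $\omega$ where $p\ne0$. So $p\cdot x=0$ in $\omega$, and (2.3) holds with $K=\partial_\vartheta$ and $\mu$ bounded.

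The field $K$ preserves $E_k$. The first relation in (2.3) and Lemma 2.1(3) therefore give, for a fixed integer $l\ge0$,
$$u=f_1(r)\cos l\vartheta+f_2(r)\sin l\vartheta+\text{negl.}$$
If $l\ge1$, the second relation says that $f_1f_2'-f_1'f_2$ is locally negligible away from $0$. By Lemma 2.1(4), the elements $f_1\cos l\vartheta$ and $f_2\cos l\vartheta$ of $E_k$ are then dependent over $\mathbb F$. In all cases,
$$u=f_n(r)g_n+\text{negl.},\qquad g_n=\cos l(\vartheta-\vartheta_n).$$

Let $g$ be the limit of $g_n$. Since $p\cdot x=0$, relation (3.2) shows that $u\,(p\cdot\nabla g_n+b_ng_n)$ is locally negligible in $\omega\setminus\{0\}$. By Lemma 2.1(2), the second factor tends to zero locally in measure. So $Pg=0$ in $\omega$, and $f_ng\in\mathcal Z$. But $\|u-f_ng\|\to0$, whereas $u$ is a unit vector of $\mathcal Z^\perp$. This contradiction proves the proposition. ∎

## 4. Proof of Theorem 1.1

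Let $\Pi$ be the orthogonal projection onto $\mathcal Z^\perp$. It commutes with $A$. We first observe $\Pi u$, using the telescoping argument of [19, 3].

**Proposition 4.1.** *Assume that the inequality of Proposition 3.1 holds. For $T\le1$, the solutions of (2.1) satisfy $\|\Pi u(T)\|\le e^{C/T}\eta_T$.*

*Proof.* Let $z=\Pi u$, $M=\|z(0)\|$ and $\tau\le1$. The function $w(t)=\int_t^{t+\tau/2}z$ solves the heat equation. In $\omega$ we have $Pz=Pu$, hence
$$Pw(t)=\theta(t+\tau/2)-\theta(t)-\Delta\int_t^{t+\tau/2}\theta.$$
So $\|Pw\|_{L^2(0,\tau/2;H^{-2}(\omega))}\le C\eta_\tau$. Moreover, $Pw$ is holomorphic in $\operatorname{Re}t>0$, with $H^{-2}(\omega)$ norm at most $CM$.

Apply (F3) and the two-constants theorem to $t\mapsto\langle Pw(\tau t),\psi\rangle$, for unit vectors $\psi\in H^2_0(\omega)$. With an absolute $\gamma\in(0,1)$, we get
$$\|Pw(t)\|_{H^{-2}(\omega)}\le\Theta:=C(\eta_\tau/\sqrt\tau)^\gamma M^{1-\gamma}\qquad\text{for }|t-\tau/2|\le\tau/4.$$
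Cauchy's estimates then give $(2k)^{-2j}\|PA^jw(\tau/2)\|_{H^{-2}(\omega)}\le\Theta$ for $j\le\tau k^2$.

Write $w(\tau/2)=w_1+w_2$ with $w_1\in E_k$ and $w_2\perp E_k$. For $j\le\tau k^2$, the spectral theorem gives $(2k)^{-2j}\|A^jw_2\|\le e^{-\tau k^2/4}M$. For $j>\tau k^2$, it gives $(2k)^{-2j}\|A^jw_1\|\le4^{-\tau k^2}M$. Proposition 3.1, applied to $w_1$, yields
$$\tfrac\tau2\|z(\tau)\|\le\|w(\tau/2)\|\le Ce^{Ck}\big(\Theta+e^{-\tau k^2/4}M\big).$$
Take $k=R/\tau$ with $R$ large and use Young's inequality. For some $a>0$ independent of $\tau$,
$$e^{-a/\tau}\|z(\tau)\|-e^{-(a+1)/\tau}\|z(0)\|\le\tau\eta_\tau.$$
Apply this on the intervals $(t_{i+1},t_i)$, where $t_i=(\frac a{a+1})^iT$, and sum over $i\ge0$. The left sides telescope to $e^{-a(a+1)/T}\|z(T)\|$. The right sides add up to at most $T\eta_T$. ∎

The next lemma treats the component in $\mathcal Z$.

**Lemma 4.2.** *Let $(\theta,u)$ solve (2.1) with $u(0)=\sum_iu_i$, where $u_i\in\mathcal Z_{\lambda_i}$ and the $\lambda_i$ are distinct. Let $\tau\le1$, and let $\beta\in H^1_0(0,\tau)$ satisfy $\int_0^\tau\beta(s)e^{-\lambda_is}ds=\delta_{ij}$ for all $i$. Then*
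$$d_{\lambda_j}(u_j)\le(1+\lambda_j)e^{\lambda_j\tau+C/\tau}\|\beta\|_{H^1}\,\eta_{2\tau}.$$

*Proof.* The function $\psi(t)=\int_0^\tau\beta(s)\theta(t+s)\,ds$ solves $\psi'+A\psi=e^{-\lambda_jt}Pu_j$. Hence
$$\chi(t):=\psi'(t)+\lambda_j\psi(t)=\int_0^\tau(\lambda_j\beta-\beta')(s)\,\theta(t+s)\,ds$$
solves the homogeneous heat equation. By (F2), $\|\chi(\tau)\|\le e^{C/\tau}(1+\lambda_j)\|\beta\|_{H^1}\eta_{2\tau}$. It remains to note that
$$(A-\lambda_j)\psi(\tau)-e^{-\lambda_j\tau}Pu_j=-\chi(\tau),\qquad\|\psi(\tau)\|_{L^2(\omega)}\le\|\beta\|_{L^2}\,\eta_{2\tau}.\qquad∎$$

*Proof of Theorem 1.1.* Proposition 2.4 and Section 2.1 give $\dim\mathcal N\le\dim\mathcal Z\le N$. Let $T\le1$ and $\tau=T/4$. Call a quantity *observed* if it is at most $e^{C/T}\eta_T$.

By Proposition 4.1, $\|\Pi u(\tau)\|$ is observed. Subtract the solution issued from $(0,\Pi u(\tau))$ at time $\tau$. We are reduced to the case where $u(\tau)$ is a sum of at most two terms $u_j\in\mathcal Z_{\lambda_j}$.

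Let $\beta_0\ge0$ be a fixed bump function rescaled to $(0,\tau)$. A multiple of $\lambda_i\beta_0-\beta_0'$ with $i\ne j$, or of $\beta_0$ if there is only one eigenvalue, satisfies the assumption of Lemma 4.2. Its $H^1$ norm is at most $C\tau^{-C}$. So each $d_{\lambda_j}(u_j)$ is observed. Since $\mathcal Z_{\lambda_j}$ is finite dimensional, the distance from $u_j$ to $\ker d_{\lambda_j}$ is observed too.

Solutions with values in $\mathcal N$ have zero observation. After subtracting one of them, $\|u(\tau)\|$ is observed. Finally subtract the solution issued from $(0,u(\tau))$, and apply (F2) to what is left. For the original solution, we have proved
$$\operatorname{dist}\big((\theta,u)(T),\mathcal N\big)\le e^{C/T}\eta_T.\tag{4.1}$$

If $y^0\perp\mathcal N$, then $|\langle y^0,(\theta,u)(T)\rangle|\le e^{C/T}\|y^0\|\eta_T$. The Hahn–Banach theorem and (2.2) provide a null control with the stated bound. For $T>1$, extend the control on $(0,1)$ by zero.

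Conversely, (2.2) gives $\langle y(T),\Phi\rangle=e^{-\lambda T}\langle y^0,\Phi\rangle$ for $\Phi\in\mathcal N_\lambda$. So the orthogonality is necessary, and approximate controllability fails if $\mathcal N\neq\{0\}$. If $\mathcal N=\{0\}$ and $\eta_T=0$, then (4.1) at all small times gives $(\theta,u)=0$. ∎

## 5. Proof of Theorem 1.2

If $\dim\mathcal Z\le2$, the preceding proof applies unchanged. Otherwise, Proposition 2.4 gives the form of $\mathcal Z$. The $\lambda_j$ are then the simple eigenvalues of a Bessel operator on an interval. The differences $\sqrt{\lambda_{j+1}}-\sqrt{\lambda_j}$ have a positive limit, so (F5) applies. Also $d_j\le\|P\phi_j\|\le C\sqrt{\lambda_j}$, so $T_0\ge0$.

### 5.1. Positive controllability results

Let $\tau\le\min(1,T/3)$. Convolve the family given by (F5) on $(0,\tau/2)$ with a nonnegative bump function supported in $(0,\tau/2)$, and renormalize. We obtain functions $\beta_j$ as in Lemma 4.2, with $\|\beta_j\|_{H^1}\le C_\tau e^{\tau\lambda_j}$.

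Write $(1-\Pi)u(\tau)=\sum a_j\phi_j$. Proposition 4.1, the same subtraction as above, and Lemma 4.2 give
$$\|\Pi u(\tau)\|\le C_\tau\eta_T,\qquad|a_j|\,d_j\le C_\tau e^{3\tau\lambda_j}\eta_T.\tag{5.1}$$

If some $d_j$ vanishes, then $\mathcal N\ne\{0\}$ and approximate controllability fails. Assume now that all $d_j$ are positive. If $\eta_T=0$, then (5.1) gives $u=0$, and (F2) gives $\theta=0$. So the system is approximately controllable.

If $T>T_0$, choose $\tau\le1$ with $T_0+7\tau\le T$. We have $d_j\ge ce^{-(T_0+\tau)\lambda_j}$, so (5.1) gives $\|u(t_1)\|\le C\eta_T$ at $t_1=T_0+6\tau$. Subtract the solution issued from $(0,u(t_1))$ and apply (F2) on $(t_1,t_1+\tau)$. This yields $\|(\theta,u)(T)\|\le C\eta_T$, which proves item 1.

### 5.2. Negative controllability result

Assume that the system is null controllable at time $T$. Choose $\psi\in D(A)$ such that $R:=(A-\lambda_j)\psi-P\phi_j$ satisfies $\|R\|+\|\psi\|_{L^2(\omega)}\le2d_j$. The solution of (2.1) issued from $(\psi,\phi_j)$ is
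$$u(t)=e^{-\lambda_jt}\phi_j,\qquad\theta(t)=e^{-\lambda_jt}\psi-\int_0^te^{-(t-s)A}e^{-\lambda_js}R\,ds.$$
Hence $\eta_T\le Cd_j$. Observability gives $e^{-\lambda_jT}\le Cd_j$ for all $j$, so $T\ge T_0$. This proves item 2. ∎

## 6. Proof of Theorem 1.3

Let $\Omega$ be centred at $0$, with outer radius $R$. Choose a shell $\Sigma=\{r_1<|x|<r_2\}\Subset\Omega\setminus\{0\}$, and let $\omega=\{r_2<|x|<R\}$. Take a smooth field $p$ tangent to the spheres which, for each $i<j$, equals $K_{ij}=x_i\partial_j-x_j\partial_i$ on some ball $B_{ij}\subset\omega$. For $N=2$ one may take $p=x^\perp$.

Let $\mathcal X$ be the Banach space of continuous functions of $r$ supported in $[r_1,r_2]$ and with zero integral. For $q_0\in\mathcal X$, set $q=\operatorname{div}p+q_0(|x|)$. Then $P=p\cdot\nabla-q_0$.

**Step 1: the formula for $T_0$ applies.** Let $f\in E_k$, and let $\chi\geq0$ be a cutoff function in a ball $B\subset\Omega$. By (F1),
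$$e^{-Ck}\|f\|^2\le\int\chi f^2\le Ck^2\|f\|_{H^{-2}(B)}\|f\|.$$
The fields $K_{ij}$ preserve $E_k$, and $\|u\|^2\le\sum\|K_{ij}u\|^2$ when $u$ is orthogonal to the radial functions. For such $u\in E_k$ we get $\|u\|\le e^{Ck}\|Pu\|_{H^{-2}(\omega)}$.

Thus $\mathcal Z$ is the space of radial functions, and the inequality of Proposition 3.1 holds. Proposition 4.1, Lemma 4.2 and Sections 5.1–5.2 make no other use of the dimension, so they apply here.

**Step 2: estimate of $d_j$.** Let $I_j(q_0)=\int_\Omega q_0\phi_j^2$ and $c_j=\int_\Sigma\phi_j^2$. By (F1), $e^{-C\sqrt{\lambda_j}}\le c_j\le1$. We claim that
$$|I_j(q_0)|\le d_j\le c_j^{-1/2}|I_j(q_0)|.\tag{6.1}$$
The lower bound follows by pairing with $\phi_j$. For the upper bound, the Fredholm alternative gives a radial solution of
$$(A-\lambda_j)\psi=-q_0\phi_j+c_j^{-1}I_j(q_0)\mathbf 1_\Sigma\phi_j.$$
In $\omega$, it solves the same differential equation as $\phi_j$ and vanishes at $r=R$. Subtracting a multiple of $\phi_j$ makes it vanish in $\omega$, which proves (6.1).

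The function $F_j=r^{(N-1)/2}\phi_j$ solves $F''+\big(\lambda_j-\frac{(N-1)(N-3)}{4r^2}\big)F=0$. So $F_j^2$ is not constant on $[r_1,r_2]$, and $I_j$ is a nonzero functional on $\mathcal X$. On this interval,
$$F_j=\alpha_j\big(\cos(\sqrt{\lambda_j}\,r+\delta_j)+O(\lambda_j^{-1/2})\big),$$
with $\alpha_j^2$ comparable to $c_j$. Hence $\|I_j\|_{\mathcal X^*}$ is comparable to $c_j$. By the Riemann–Lebesgue lemma, $\ell_j:=I_j/\|I_j\|_{\mathcal X^*}$ tends to zero pointwise on $\mathcal X$. If no $\ell_j(q_0)$ vanishes, (6.1) gives approximate controllability and
$$T_0=\limsup_{j\to\infty}\frac{-\log|\ell_j(q_0)|}{\lambda_j}.$$

**Step 3: choice of $q_0$.** Put $\varepsilon_j=20^{-j}e^{-T_*\lambda_j}$ if $T_*<\infty$, and $\varepsilon_j=20^{-j}e^{-j\lambda_j}$ otherwise. Choose $\xi_j\in\mathcal X$ with $\ell_j(\xi_j)=1$ and $\|\xi_j\|_{\mathcal X}\le2$. Starting from $q_0=0$ and $n=0$, repeat the following two moves.

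1. Choose $J>n$ with $|\ell_J(q_0)|\le\varepsilon_{n+1}$, and subtract $\ell_J(q_0)\xi_J$ from $q_0$.
2. Let $n'\in(n,J]$ be the first index with $|\ell_{n'}(q_0)|\le\varepsilon_{n'}$. Add a multiple of $\xi_{n'}$, of norm at most $2\varepsilon_{n'}$, so that $|\ell_{n'}(q_0)|=\varepsilon_{n'}$. Then replace $n$ by $n'$.

For $n<j<n'$, we have $|\ell_j(q_0)|>\varepsilon_j$ after the first move. For $j=n'$, equality holds after the second. In both cases, all later moves have total norm at most $4\sum_{i>j}\varepsilon_i\le\varepsilon_j/2$.

The process therefore converges. Its limit satisfies $|\ell_j(q_0)|\ge\varepsilon_j/2$ for all $j$, and $|\ell_j(q_0)|\le2\varepsilon_j$ for infinitely many $j$. Since $j=o(\lambda_j)$, we get $T_0=T_*$. ∎

## 7. Comments and open problems

It is conjectured in [7, Section 7] that a coupling which is active in $\omega$ always yields null controllability. The examples of [6, 9] refute this through a failure of approximate controllability. Theorem 1.3 shows that, in every dimension $N\ge2$, the conjecture remains false for approximately controllable systems.

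Under (1.2) and for $N\le2$, Theorems 1.1 and 1.2 leave open only the critical time $T=T_0$ on discs and annuli.

We have not classified the exceptional domains for $N\ge3$, and Proposition 3.1 itself is false for $N\ge4$. To see this, take a ball, $q=0$ and $p=K_{12}+\alpha K_{34}$ with $\alpha>0$ irrational. The lowest eigenfunction of the form
$$\phi=f(|x|)\operatorname{Re}\big[(x_1+ix_2)^l(x_3-ix_4)^{l'}\big],\qquad l,l'\ge1,$$
lies in $E_{C(l+l')}\cap\mathcal Z^\perp$ and satisfies $\|P\phi\|=|l-\alpha l'|\,\|\phi\|$. For suitable Liouville numbers $\alpha$, this decays faster than any exponential along a sequence. We do not know whether Proposition 3.1 holds for $N=3$.

Finally, the proof uses the analyticity of the second component of the dual system. It does not cover variable lower order terms acting on $y_2$, or a feedback of $y_2$ into the first equation.

## References

[1] F. Ammar Khodja, A. Benabdallah, M. González-Burgos, L. de Teresa, New phenomena for the null controllability of parabolic systems: minimal time and geometrical dependence. *J. Math. Anal. Appl.* 444 (2016).

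[2] F. Ammar Khodja, A. Benabdallah, M. González-Burgos, M. Morancey, Quantitative Fattorini–Hautus test and minimal null control time for parabolic problems. *J. Math. Pures Appl.* 122 (2019).

[3] J. Apraiz, L. Escauriaza, G. Wang, C. Zhang, Observability inequalities and measurable sets. *J. Eur. Math. Soc.* 16 (2014); arXiv:1202.4876.

[4] A. Benabdallah, M. Cristofol, P. Gaitan, L. de Teresa, Controllability to trajectories for some parabolic systems of three and two equations by one control force. *Math. Control Relat. Fields* 4 (2014).

[5] F. Boyer, M. Morancey, Distributed null controllability of some 1D cascade parabolic systems. *Ann. Math. Blaise Pascal* 32 (2025).

[6] A. Dupouy, *Approximate and null controllability of a parabolic system with coupling terms of order one*. Master's thesis, arXiv:2410.10307.

[7] M. Duprez, Controllability of a 2×2 parabolic system by one force with space-dependent coupling term of order one. *ESAIM Control Optim. Calc. Var.* 23 (2017).

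[8] M. Duprez, P. Lissy, Indirect controllability of some linear parabolic systems of $m$ equations with $m-1$ controls involving coupling terms of zero or first order. *J. Math. Pures Appl.* 106 (2016).

[9] M. Duprez, P. Lissy, Positive and negative results on the internal controllability of parabolic equations coupled by zero- and first-order terms. *J. Evol. Equ.* 18 (2018).

[10] H. O. Fattorini, Some remarks on complete controllability. *SIAM J. Control* 4 (1966).

[11] E. Fernández-Cara, M. González-Burgos, L. de Teresa, Boundary controllability of parabolic coupled equations. *J. Funct. Anal.* 259 (2010).

[12] F. G. Friedlander, Simple progressive solutions of the wave equation. *Proc. Cambridge Philos. Soc.* 43 (1947).

[13] A. V. Fursikov, O. Yu. Imanuvilov, *Controllability of Evolution Equations*. Seoul National University, 1996.

[14] P. Gérard, É. Leichtnam, Ergodic properties of eigenfunctions for the Dirichlet problem. *Duke Math. J.* 71 (1993).

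[15] M. González-Burgos, L. de Teresa, Controllability results for cascade systems of $m$ coupled parabolic PDEs by one control force. *Port. Math.* 67 (2010).

[16] S. Guerrero, Null controllability of some systems of two parabolic equations with one control force. *SIAM J. Control Optim.* 46 (2007).

[17] G. Lebeau, L. Robbiano, Contrôle exact de l'équation de la chaleur. *Comm. Partial Differential Equations* 20 (1995).

[18] B. Ya. Levin, *Lectures on Entire Functions*. American Mathematical Society, 1996.

[19] L. Miller, A direct Lebeau–Robbiano strategy for the observability of heat-like semigroups. *Discrete Contin. Dyn. Syst. Ser. B* 14 (2010).

[20] S. Vessella, A continuous dependence result in the analytic continuation problem. *Forum Math.* 11 (1999).
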